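\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Nn}{\mathbb N_n}
\newcommand{\Ent}{\mathsf H}
\newcommand{\MI}{\mathsf I}
\newcommand{\cp}{\mathsf C}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{On the Private Information Retrieval Capacity of\\ Arbitrary Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the private information retrieval (PIR) capacity of a distributed storage system with noncolluding nodes that stores $f$ files using an arbitrary $[n,k]$ linear code. First, we show that the maximum distance separable (MDS) PIR capacity is an upper bound for every code and every protocol. For any $f\ge2$, it is achieved if and only if the generalized Hamming weights satisfy $d_s\ge ns/k$ for all $s$. This proves a conjecture of Kumar, Lin, Rosnes, and Graell i Amat and extends it from their protocols to all protocols. Second, we determine the PIR capacity of every linear code for two files. It is given by the value of a game on the information sets and can be computed in polynomial time. Third, we show that no such solution exists for more files. For every prime $q$ and every $f\ge3$, including $f=\infty$, it is undecidable whether the capacity of a given $q$-ary linear code reaches a given rational number. Moreover, two codes with the same information sets can have different capacities. All converse results hold for nonlinear protocols.
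\end{abstract}

\section{Introduction}

A private information retrieval (PIR) protocol lets a user download a file from a distributed storage system (DSS) while hiding from each node which file is wanted \cite{CGKS}. Its rate is the file size divided by the amount of downloaded data, and the supremum of the achievable rates is the PIR capacity. Sun and Jafar \cite{SJ} found the capacity for replicated storage. Banawan and Ulukus \cite{BU} showed that for $f$ files stored with an $[n,k]$ maximum distance separable (MDS) code it equals
\begin{equation}\label{eq:mds}
\cp_f^{[n,k]}=\Bigl(1+\frac kn+\dots+\Bigl(\frac kn\Bigr)^{f-1}\Bigr)^{-1},
\end{equation}
which is called the MDS-PIR capacity.

Storage codes are often not MDS. Kumar, Lin, Rosnes, and Graell i Amat \cite{KLRG} showed that the rate \eqref{eq:mds} is achievable whenever some list of information sets covers all coordinates equally often. They found such lists for cyclic codes, Reed-Muller codes, and a class of local reconstruction codes. They also showed that such a list can exist only if the generalized Hamming weights satisfy $d_s\ge ns/k$ for all $s$, and conjectured the converse. They left open whether another protocol might achieve \eqref{eq:mds} for a code without such a list. In \cite{LKRG}, the same authors proved that \eqref{eq:mds} is the capacity of the codes that have such a list, and gave improved asymmetric protocols for other codes. They asked whether \eqref{eq:mds} is an upper bound for all codes, and for an expression for the capacity of an arbitrary linear code. We are not aware of later answers to these questions.

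In this paper we answer them. The main contributions are the following.
\begin{itemize}
\item We prove a converse for every linear code and every number of files (Theorem~\ref{thm:conv}). It is at least as strong as \eqref{eq:mds}, and it shows that Protocol~B of \cite{LKRG} is optimal.
\item We prove that a code achieves the MDS-PIR capacity, with any protocol and for any $f\ge2$, if and only if $d_s\ge ns/k$ for all $s$ (Theorem~\ref{thm:char}). This contains \cite[Conj.~1]{KLRG}.
\item We determine the capacity of every linear code for $f=2$ (Theorem~\ref{thm:two}).
\item For every $f\ge3$ and for $f=\infty$, we construct codes whose capacity detects whether a given system of subspace equations is approximately solvable (Theorem~\ref{thm:univ}). It follows that comparing the capacity with a rational number is undecidable (Theorem~\ref{thm:undec}), and that the information sets do not determine the capacity (Corollary~\ref{cor:fano}).
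\end{itemize}

We use several existing ideas. Our converse refines the file-by-file recursion of \cite{SJ,BU,LKRG} by applying it to every subset of nodes. In the language of matroids, the conjecture itself follows from Edmonds' base packing theorem \cite{Edm}, and the vector that governs our converse is Fujishige's minimum-norm base \cite{Fuj}. Nonlinear protocols are controlled by the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT}. The encoding of a word problem by approximate subspace arrangements follows K\"uhne and Yashfe \cite{KY}. Their argument uses characteristic zero, so we include a proof for finite fields. The use of the Fano plane to separate characteristics is familiar from network coding \cite{DFZ,BKL}, where undecidability was proved by Li \cite{Li}.

Sections~\ref{sec:prelim} and~\ref{sec:model} contain the preliminaries and the system model. Section~\ref{sec:conv} gives the general converse, and Section~\ref{sec:char} characterizes the codes that achieve \eqref{eq:mds}. Section~\ref{sec:two} treats two files and Section~\ref{sec:three} treats three or more. Section~\ref{sec:concl} concludes the paper. Three proofs are deferred to the appendices.

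\subsection{Notation and Conventions}
We write $\Nn=\{1,\dots,n\}$. A set $S\subseteq\Nn$ has complement $S^c$ and indicator vector $\bm 1_S$. For $\bm x\in\mathbb R^n$ we put $x(S)=\sum_{j\in S}x(j)$, and for a set function $h$ we abbreviate $h(\{j\})$ to $h(j)$. Entropy $\Ent$ and mutual information $\MI$ are measured in $q$-ary units. If $U$ is a space of row vectors and $Y$ is a column vector, then $UY$ is the list of products of a basis of $U$ with $Y$.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Information Sets}
Let $\C$ be an $[n,k]$ code over $\GF(q)$, $0<k<n$, whose generator matrix has columns $\bm g_1,\dots,\bm g_n$. Let $r(S)$ be the rank of $\{\bm g_j:j\in S\}$. An \emph{information set} is a set $I$ with $|I|=r(I)=k$. We denote by $\mathcal B$ the convex hull of the indicator vectors of the information sets. Given a chain of subsets of $\Nn$, successive basis extension gives an information set $I$ with $|I\cap S|=r(S)$ for every $S$ in the chain. We call $I$ \emph{greedy} for the chain.

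The generalized Hamming weight $d_s$ is the smallest support size of an $s$-dimensional subcode. The codewords that vanish outside $S$ form a subcode of dimension $k-r(S^c)$. As in \cite{KLRG}, an \emph{MDS-PIR capacity-achieving matrix} is a binary matrix whose rows indicate information sets and whose columns all have the same weight.

Let $\bm b=(b_1,\dots,b_n)$ be the point of $\mathcal B$ of least Euclidean norm. Let $\rho_1>\dots>\rho_l\ge0$ be its distinct entries, and put $S_i=\{j:b_j\ge\rho_i\}$.

\begin{lemma}[cf.\ \cite{Fuj}]\label{lem:b}
If $\bm b$ is written as a convex combination of vectors $\bm 1_I$ with positive coefficients, then each such information set $I$ satisfies $|I\cap S_i|=k-r(S_i^c)$ for all $i$. In particular, $b(S_i)=k-r(S_i^c)$.
\end{lemma}
\begin{IEEEproof}
Minimality of the norm gives $\langle\bm b,\bm 1_I\rangle\ge\langle\bm b,\bm b\rangle$ for all information sets. Hence the sets in the combination minimize
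\[
\langle\bm b,\bm 1_I\rangle=\rho_lk+\sum_{i<l}(\rho_i-\rho_{i+1})|I\cap S_i|.
\]
We always have $|I\cap S_i|\ge k-r(S_i^c)$, and a set that is greedy for the chain $(S_i^c)$ attains equality for all $i$. So every minimizer does.
\end{IEEEproof}

\subsection{Local Systems}
\begin{definition}
A \emph{local system} for $\C$ consists of a uniformly random $N\times k$ matrix $\bm Z$ over $\GF(q)$, for some $N$, and messages $A_1,\dots,A_n$, where $A_j$ is an arbitrary function of $Y_j=\bm Z\bm g_j$. We denote by $\mathcal H$ the closure of the set of all functions $S\mapsto\Ent(A_S)/M$, taken over all local systems and all $M>0$.
\end{definition}

Stacking independent local systems adds their entropies, so $\mathcal H$ is a closed convex cone. Every $h\in\mathcal H$ is monotone. If $r(S\cup J)=r(S)+|J|$, then the $Y_j$, $j\in J$, are independent of each other and of $Y_S$. Therefore
\begin{equation}\label{eq:indep}
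h(S\cup J)=h(S)+\sum_{j\in J}h(j)\qquad\text{for }h\in\mathcal H,\text{ whenever }r(S\cup J)=r(S)+|J|.
\end{equation}

\subsection{Nearly Linear Messages}
The Ruzsa distance of two random variables in $\GF(q)^N$ is $d[X;Y]=\Ent(X'-Y')-\frac12\Ent(X)-\frac12\Ent(Y)$, where $X'$ and $Y'$ are independent copies of $X$ and $Y$. It is symmetric and nonnegative, and it satisfies the triangle inequality.

\begin{theorem}[{\cite[Th.~1.3]{GGMT}}]\label{thm:pfr}
For every prime $q$ there is a constant $c_q$ with the following property. For all $N$ and all random variables $X,Y$ in $\GF(q)^N$, there is a subspace $V$ such that a uniform element $\mathsf U_V$ of $V$ satisfies $d[Y;\mathsf U_V]\le c_q\,d[X;Y]$.
\end{theorem}

\begin{lemma}\label{lem:lin}
Let $q$ be prime, let $Y_1,Y_2$ be independent and uniform in $\GF(q)^N$, and let $A_i$ be a function of $Y_i$. For either choice of sign, put $\delta=\Ent(A_1)+\Ent(A_2)-2\,\MI(Y_1\pm Y_2;A_1,A_2)$. Then there is a space $U$ of row vectors with
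\[
\Ent(A_i\mid UY_i)+\Ent(UY_i\mid A_i)\le(c_q+2)\delta,\qquad i=1,2.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lin}.
\end{IEEEproof}

\section{System Model}\label{sec:model}

The DSS stores $f$ files $\bm X^{(1)},\dots,\bm X^{(f)}$, which are independent uniform $\beta\times k$ matrices over $\GF(q)$. Their rows are called stripes. Node $j$ stores the chunks $\bm X^{(\mu)}\bm g_j$, $\mu\in\mathbb N_f$.

\subsection{Privacy Model}
To retrieve file $\theta$, the user draws queries $Q=(Q_1,\dots,Q_n)$ from a finite set, independently of the files. Node $j$ returns a string $A_j$ over $\GF(q)$. This string is an arbitrary function of $Q_j$ and the content of the node, and its length depends only on $Q_j$. We impose two conditions.
\begin{itemize}
\item \emph{Privacy:} for each $j$, the distribution of $Q_j$ does not depend on $\theta$.
\item \emph{Recovery:} $\bm X^{(\theta)}$ is a function of $Q,A_1,\dots,A_n$.
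\end{itemize}
The \emph{cost} $\Delta$ of a protocol is the expected total length of the responses divided by $\beta$, so its PIR rate is $k/\Delta$. Let $\Delta_f(\C)$ be the infimum of the cost over all $\beta$ and all protocols. The \emph{PIR capacity} is $\cp_f(\C)=k/\Delta_f(\C)$. Setting one file to zero shows that $\Delta_f(\C)$ is nondecreasing in $f$. For $f=\infty$, all these quantities are defined as limits.

\section{A Converse for Arbitrary Linear Codes}\label{sec:conv}

All our converse results rest on the next lemma. The function $h_t$ in it measures the interference caused by $t$ undesired files.

\begin{lemma}\label{lem:rec}
For every protocol of cost $\Delta$ for $f$ files, there are functions $0=h_0\le h_1\le\dots\le h_{f-1}$ in $\mathcal H$ and vectors $\bm 0=\bm x_0\le\bm x_1\le\dots\le\bm x_f$ such that $x_f(\Nn)\le\Delta$ and, for all $t<f$, $j\in\Nn$, and $S\subseteq\Nn$, we have $x_t(j)=h_t(j)$ and
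\begin{equation}\label{eq:rec}
x_{t+1}(S)\ge k-r(S^c)+h_t(\Nn)-h_t(S^c).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $J\subseteq\mathbb N_f$, let $\Omega_J$ consist of $Q$ and the files outside $J$. The entropy $\Ent(A_j\mid\Omega_J)$ depends on $Q$ only through the distribution of $Q_j$, so by privacy it does not depend on $\theta$. Let $\beta x_t(j)$ be its average over all $J$ of size $t$. Let $\beta h_t(S)$ be the average of $\Ent(A_S\mid\Omega_J)$ over all requested files $\theta$ and all $J$ of size $t$ with $\theta\notin J$. Then $x_t(j)=h_t(j)$.

For each value of $\Omega_J$ the responses form a local system with $N=t\beta$, so $h_t\in\mathcal H$. Monotonicity in $t$ holds because conditioning reduces entropy. Also, $\beta x_f(j)=\Ent(A_j\mid Q)$ is at most the expected length of $A_j$.

Now let $\theta\notin J$ and $\Omega=\Omega_{J\cup\{\theta\}}$. Then
\[
\sum_{j\in S}\Ent(A_j\mid\Omega)\ge\Ent(A_S\mid A_{S^c},\Omega)
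=\MI(\bm X^{(\theta)};A_S\mid A_{S^c},\Omega)+\Ent(A_S\mid A_{S^c},\Omega_J).
\]
Recovery gives $\MI(\bm X^{(\theta)};A_{\Nn}\mid\Omega)=\beta k$. The nodes in $S^c$ hold only $\beta r(S^c)$ units of information about file $\theta$, so $\MI(\bm X^{(\theta)};A_{S^c}\mid\Omega)\le\beta r(S^c)$. Thus the first term on the right is at least $\beta(k-r(S^c))$. Averaging over $(\theta,J)$ gives \eqref{eq:rec}.
\end{IEEEproof}

\begin{theorem}\label{thm:conv}
For every $[n,k]$ code $\C$ and every $2\le f\le\infty$,
\begin{equation}\label{eq:conv}
\Delta_f(\C)\ \ge\ \sum_{j=1}^n\sum_{t=1}^f b_j^{\,t}\ \ge\ \frac{k}{\cp_f^{[n,k]}}.
\end{equation}
The second inequality is strict unless $\bm b$ is constant.
\end{theorem}
\begin{IEEEproof}
Let $f$ be finite and let $I$ be as in Lemma~\ref{lem:b}. Then $r(S_i^c\cup(I\cap S_i))=k=r(S_i^c)+|I\cap S_i|$, so \eqref{eq:indep} gives $h_t(\Nn)-h_t(S_i^c)=x_t(I\cap S_i)+\bigl(h_t(\Nn)-h_t(S_i^c\cup I)\bigr)\ge x_t(I\cap S_i)$. Averaging over $I$ and using \eqref{eq:rec}, we obtain
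\[
x_{t+1}(S_i)\ge\sum_{j\in S_i}b_j\bigl(1+x_t(j)\bigr).
\]
The sum $\sum_{j\in S_i}b_jx_t(j)$ equals $\rho_ix_t(S_i)+\sum_{i'<i}(\rho_{i'}-\rho_{i'+1})x_t(S_{i'})$, in which all coefficients are nonnegative. By induction on $t$, it follows that $x_t(S_i)\ge\sum_{j\in S_i}(b_j+\dots+b_j^t)$ for all $i$. The case $t=f$, $i=l$ is the first inequality, and $f=\infty$ follows by taking limits. The rest follows from $\sum_jb_j=k$ and the strict convexity of $b\mapsto b^t$ for $t\ge2$.
\end{IEEEproof}

\section{MDS-PIR Capacity-Achieving Codes}\label{sec:char}

\begin{theorem}\label{thm:char}
For an $[n,k]$ code $\C$, the following are equivalent.
\begin{enumerate}
\item $d_s\ge ns/k$ for all $s\in\mathbb N_k$.
\item $\C$ has an MDS-PIR capacity-achieving matrix.
\item $\cp_f(\C)=\cp_f^{[n,k]}$ for all $2\le f\le\infty$.
\item $\cp_f(\C)\ge\cp_f^{[n,k]}$ for some $2\le f\le\infty$.
\end{enumerate}
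\end{theorem}
\begin{IEEEproof}
Suppose that $\bm b$ is not constant. Then $\rho_1>k/n$. By Lemma~\ref{lem:b}, the subcode vanishing outside $S_1$ has dimension $s=\rho_1|S_1|$, so $d_s\le|S_1|<ns/k$ and 1) fails. By Theorem~\ref{thm:conv}, 4) fails as well, and hence so does 3). Finally, 2) fails because it implies 1) by \cite[Th.~3]{KLRG}.

Suppose that $\bm b$ is constant. Then $\bm b=(k/n)\bm 1_{\Nn}$ is a rational point of $\mathcal B$, and hence a rational convex combination of vectors $\bm 1_I$. Clearing denominators gives 2), and therefore 1). Given 2), Protocol~1 of \cite[Th.~1]{KLRG} has rate $\cp_f^{[n,k]}$ for every finite $f$. Together with Theorem~\ref{thm:conv}, this gives 3) and 4).
\end{IEEEproof}

\begin{remark}
If $\C$ is a direct sum of $[n_i,k_i]$ codes satisfying 1), then $\bm b$ equals $k_i/n_i$ on the $i$-th summand. Retrieving from each summand separately, which is Protocol~B of \cite{LKRG}, meets the first bound in \eqref{eq:conv}. That protocol is therefore optimal for every $f$.
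\end{remark}

\section{The PIR Capacity for Two Files}\label{sec:two}

Consider the game in which two players simultaneously choose information sets $I$ and $J$, and the first pays $|I\cap J|$ to the second. By the minimax theorem, its value is
\begin{equation}\label{eq:game}
v(\C)=\min_{\bm x\in\mathcal B}\max_{\bm y\in\mathcal B}\langle\bm x,\bm y\rangle=\max_{\bm y\in\mathcal B}\min_{\bm x\in\mathcal B}\langle\bm x,\bm y\rangle.
\end{equation}

\subsection{Protocol}
Choose a rational minimizer $\bm x$ in \eqref{eq:game} and information sets $I_1,\dots,I_\beta$ with $\sum_i\bm 1_{I_i}=\beta\bm x$. Let $J$ be greedy for the chain of sets $\{j:x(j)\ge\tau\}$. Then $x(J)\le v(\C)$, and each $\bm g_j$ is spanned by the columns $\bm g_{j'}$ with $j'\in J$ and $x(j')\ge x(j)$.

The user permutes the stripes of the two files independently and uniformly at random. Node $j$ receives, for each file, an ordered list of $\beta x(j)$ stripes. For the requested file these are the permuted stripes $i$ with $j\in I_i$. For the other file they are the first $\beta x(j)$ permuted stripes. A node in $J$ returns its code symbols for both lists. Every other node returns their entrywise sums.

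\subsection{Capacity}
\begin{theorem}\label{thm:two}
Every linear code satisfies
\[
\cp_2(\C)=\frac{k}{k+v(\C)}.
\]
The capacity is attained by the protocol above and can be computed in polynomial time from a generator matrix.
\end{theorem}
\begin{IEEEproof}
Each node sees two independent uniform lists of distinct stripes, so the protocol is private. By the choice of $J$, the undesired symbols returned by $J$ determine the undesired symbols in all the sums. After cancelling them, the user knows the $i$-th permuted stripe of the requested file on the information set $I_i$, for every $i$. The cost is $k+x(J)\le k+v(\C)$.

For the converse, let $\bm y$ be a maximizer on the right of \eqref{eq:game}. By \eqref{eq:rec} and \eqref{eq:indep}, $\Delta\ge k+h_1(\Nn)\ge k+x_1(I)$ for every information set $I$. Hence $\Delta\ge k+\langle\bm x_1,\bm y\rangle$. Put $T_\tau=\{j:y(j)>\tau\}$, and let $I$ be greedy for the chain $(T_\tau^c)$. By \eqref{eq:rec} with $t=0$,
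\[
\langle\bm x_1,\bm y\rangle=\int_0^\infty x_1(T_\tau)\,d\tau\ge\int_0^\infty\bigl(k-r(T_\tau^c)\bigr)d\tau=\int_0^\infty|I\cap T_\tau|\,d\tau=y(I)\ge v(\C).
\]

Finally, $v(\C)$ is the least $v$ such that some $\bm x\in\mathcal B$ has $x(I)\le v$ for all information sets $I$. The greedy algorithm optimizes linear functions over $\mathcal B$. So the ellipsoid method solves this linear program in polynomial time \cite{GLS}.
\end{IEEEproof}

\begin{example}
The binary $[9,5]$ code studied in \cite{LKRG} has columns $\bm g_1,\dots,\bm g_5$ equal to the unit vectors, and
\[
\bm g_6=\bm g_4+\bm g_5,\quad\bm g_7=\bm g_3+\bm g_5,\quad\bm g_8=\bm g_3+\bm g_6,\quad\bm g_9=\bm g_1+\bm g_2+\bm g_6.
\]
Let $\bm x$ equal $2/3$ on $\{1,2,6,9\}$ and $7/15$ elsewhere. Let $\bm y$ equal $13/15$ on $\{1,2,9\}$ and $2/5$ elsewhere. Both lie in $\mathcal B$. An information set $I$ contains at most three elements of $\{1,2,6,9\}$ and at least two of $\{1,2,9\}$, so $x(I)\le44/15\le y(I)$. Thus $\cp_2(\C)=75/119$. This lies strictly between the rate $3/5$ of Protocol~A of \cite{LKRG} and the MDS-PIR capacity $9/14$.
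\end{example}

\section{Three or More Files}\label{sec:three}

In this section $q$ is prime and $3\le f\le\infty$ is fixed. We show that the capacity problem contains the following problem of linear algebra.

\subsection{Subspace Systems}
We consider sequences of objects with a positive scale $M$. For numbers, $\approx$ means equality up to $o(M)$. For subspaces, $U\approx U'$ means $\dim(U+U')-\dim(U\cap U')=o(M)$.

\begin{definition}
A \emph{subspace system} $\Sigma$ is a finite set of symbols $a$ with positive integer weights $\gamma_a$, together with finitely many formal equations $a=a_1\oplus\dots\oplus a_u$ in which $\gamma_a=\sum_i\gamma_{a_i}$. An \emph{approximate solution} over $\GF(q)$ is a sequence of scales $M$ and of families $(V_a)$ of subspaces of a finite-dimensional space, such that $\dim V_a\approx\gamma_aM$ for every symbol and $V_a\approx\sum_iV_{a_i}$ for every equation.
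\end{definition}

By taking direct sums and rounding, we may assume that $M$ is an integer tending to infinity.

The \emph{cut code} of a connected directed multigraph with root $o$ has one coordinate for each edge. A message assigns a \emph{potential} in $\GF(q)$ to each vertex, with potential $0$ at $o$. Each edge stores the potential at its head minus that at its tail. Over every field, the information sets are the spanning trees.

\begin{theorem}\label{thm:univ}
From $f$ and a subspace system $\Sigma$ one can compute a multigraph and a rational number $\Delta^*$ with the following property. For every prime $q$, the cut code $\C$ over $\GF(q)$ satisfies $\Delta_f(\C)\ge\Delta^*$, with equality if and only if $\Sigma$ has an approximate solution over $\GF(q)$.
\end{theorem}

We construct the code in Section~\ref{sec:constr} and prove the theorem in Sections~\ref{sec:ach} and~\ref{sec:low}. The code has a sparse part $P$, whose interference is costly, and a highly redundant part $F$. The user can download some interference from $F$ in order to cancel interference in $P$. The graph is arranged so that this is done at the best possible price only when the downloaded subspaces solve $\Sigma$.

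\subsection{Code Construction}\label{sec:constr}
Take two disjoint copies of $\Sigma$, and let $\alpha$ be the total number of symbols. We give each symbol some \emph{ports}, and we join pairs of ports by \emph{links}. An equation $a=a_1\oplus\dots\oplus a_u$ uses a new port of $a$, a new port of each $a_i$, and $u$ links joining the first of these ports to each of the others.

Choose a common multiple $K$ of the weights such that $K\ge4\sum_a\gamma_a$ and each $K/\gamma_a$ exceeds the number of ports used by $a$. Put
\[
w_a=\frac{\gamma_a}{K},\qquad
(m,p_a)=\begin{cases}(f-2,\ 1/w_a)&\text{if }f<\infty,\\(1,\ 1/w_a+1)&\text{if }f=\infty.\end{cases}
\]
Add spare ports until $a$ has exactly $p_a-1$ ports, and link each spare port to its twin in the other copy.

Let $a(c)$ be the owner of port $c$. For the $i$-th link $j$ of an equation let $a(j)=a_i$. For a spare link $j$ let $a(j)$ be the owner of either end. Writing $j\ni c$ when link $j$ has $c$ as an end, we have
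\begin{equation}\label{eq:bal}
\sum_{j\ni c}w_{a(j)}=w_{a(c)}\qquad\text{for every port }c.
\end{equation}

The graph has a root $o$, a vertex $s_a$ for each symbol, and a vertex $t_c$ for each port. Its edges are as follows.
\begin{itemize}
\item For each symbol $a$, the set $P_a$ consists of $p_a$ edges directed into $s_a$. One comes from $o$, and one comes from $t_c$ for each port $c$ of $a$.
\item For each link $j=\{c,c'\}$, the \emph{tripod} $T_j$ consists of a new center and three legs. The short leg is an edge from $o$ to the center. The long legs are paths of length $m$, through new vertices, from the center to $t_c$ and to $t_{c'}$. Each of these $2m+1$ edges is taken in $K+1$ parallel copies.
\end{itemize}
Let $P=\bigcup_aP_a$ and $F=\bigcup_jT_j$. The set $P$ is a tree, and $F$ connects all vertices other than the $s_a$. Hence $r(P)=|P|$, $r(F)=k-\alpha$, and $r(P_a^c)=k-1$. Define
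\[
\eta=m+\tfrac12,\qquad\omega=\sum_aw_a,\qquad\lambda=\sum_a(p_a-1)w_a.
\]
Then $\lambda=\alpha-\omega$ for finite $f$, and $\lambda=\alpha$ for $f=\infty$. Finally, put
\begin{equation}\label{eq:star}
\Delta^*=\begin{cases}k+\eta\lambda+(f-1)\omega=k+\eta\alpha+\omega/2&\text{if }f<\infty,\\ k+\eta\lambda+\omega&\text{if }f=\infty.\end{cases}
\end{equation}

\subsection{Protocol}\label{sec:ach}
Suppose that $\Sigma$ has an approximate solution. We give protocols of cost $\Delta^*+o(1)$. In the case $f=\infty$ they work for any number of files.

Use the same solution for both copies of $\Sigma$, and put $\beta=KM$. The subspaces $V_a$ together span fewer than $\beta$ dimensions, so we regard them as spaces of row vectors of length $\beta$. Choose $W_a\approx V_a$ of dimension exactly $w_a\beta$. Enlarge $W_{a(j)}$ by $o(\beta)$ dimensions to a space $U_j$, in such a way that
\begin{equation}\label{eq:cover}
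W_{a(c)}\subseteq\sum_{j\ni c}U_j\qquad\text{for every port }c.
\end{equation}
By \eqref{eq:bal}, $2\sum_j\dim U_j=\lambda\beta+o(\beta)$.

\subsubsection{Queries and responses}
Each contacted node $e$ is assigned two fixed matrices $\bm B_e$ and $\bm D_e$ of the same size and of full row rank. The matrix $\bm B_e$ is a fixed basis of $U_j$ if $e\in T_j$, and a fixed basis of $W_a$ if $e\in P_a$. The user draws independent uniform invertible $\beta\times\beta$ matrices $\bm R^{(\mu)}$, one for each file. Node $e$ receives $\bm D_e\bm R^{(\theta)}$ for file $\theta$ and $\bm B_e\bm R^{(\mu)}$ for each file $\mu\ne\theta$. For every $\theta$ these are independent uniform full-rank matrices, so the protocol is private.

The node applies each matrix to its chunk of the corresponding file and returns the sum of the results. There is one exception: in the case $f<\infty$, the edges $os_a$ return the $f$ terms separately.

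Let $\xi_v\in\GF(q)^\beta$ be the vector of potentials of file $\theta$ at vertex $v$, multiplied by $\bm R^{(\theta)}$. Let $\zeta_v$ be the sum of the analogous vectors for the other files. If $\xi_e$ and $\zeta_e$ denote the differences along $e$, then the sum computed by node $e$ is $\bm D_e\xi_e+\bm B_e\zeta_e$.

We use the following fact. Let $d\le\beta/3$, $u\le K$, and $ud\ge\beta$, with $\beta$ large. Then there are full-rank $d\times\beta$ matrices $\bm D_0,\dots,\bm D_u$ whose differences $\bm D_i-\bm D_0$ together have rank $\beta$. Indeed, take as differences coordinate projections that cover all $\beta$ coordinates, and choose $\bm D_0$ uniformly at random. Each $\bm D_i$ then fails to have full rank with probability less than $q^{d-\beta}$. Consequently,
\begin{equation}\label{eq:par}
\text{the $u+1$ vectors }\bm D_i\xi+\bm B\zeta\text{ determine both }\xi\text{ and }\bm B\zeta.
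\end{equation}

\subsubsection{Retrieval from $F$}
Choose a spanning tree of $F$. It has $k-\alpha$ edges. For a tree edge $e$ in $T_j$, contact $1/w_{a(j)}+1$ of its parallel copies and apply \eqref{eq:par}. This yields $\xi_e$ and $U_j\zeta_e$ with a download of $\beta+\dim U_j+o(\beta)$. The user now knows $\xi_v$ at every vertex of $F$.

For each remaining tripod edge, contact one copy with $\bm D_e=\bm B_e$ and subtract the known term to get $U_j\zeta_e$. Summing along the legs gives $U_j\zeta_{t_c}$ for all $j\ni c$. By \eqref{eq:cover}, the user knows $W_{a(c)}\zeta_{t_c}$ for every port $c$. The cost so far is $k-\alpha+\eta\lambda+o(1)$.

\subsubsection{Retrieval from $P$}
After the known terms are removed, each $e\in P_a$ provides $\bm D_e\xi_{s_a}+\bm B_e\zeta_{s_a}$.

In the case $f<\infty$, the edge $os_a$ also reveals $\bm B_e\zeta_{s_a}$. Let the $p_a$ matrices $\bm D_e$ partition the rows of the identity matrix. The user obtains $\xi_{s_a}$ at cost $(p_a-1+f)w_a=1+(f-1)w_a$.

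In the case $f=\infty$, apply \eqref{eq:par} with $u=p_a-1$. The user obtains $\xi_{s_a}$ at cost $p_aw_a=1+w_a$.

In both cases the file is recovered, and by \eqref{eq:star} the total cost is $\Delta^*+o(1)$.

\subsection{Converse}\label{sec:low}
Consider a local system for $\C$. We merge the messages of parallel edges into a single message, so that $T_j$ has $2m+1$ edges. Let $\Xi$ be the tuple of potentials at the vertices $t_c$, and put $\ell_j=\MI(\Xi;A_{T_j})$.

\begin{lemma}\label{lem:leak}
If $e$ and $e'$ lie on different legs of $T_j$, then
\begin{equation}\label{eq:pair}
\Ent(A_e)+\Ent(A_{e'})\ge\ell_j.
\end{equation}
Moreover, $\Ent(A_{T_j})\ge\eta\ell_j$, and
\begin{gather}
\Ent(A_F)\ge\MI(\Xi;A_F)+(\eta-1)\sum_j\ell_j\ge\eta\,\MI(\Xi;A_F)\ge\eta\,\MI(A_P;A_F),\label{eq:F}\\
\Ent(A_P\mid A_F)\ge\sum_a\Ent(A_{P_a}\mid\Xi)\ge\sum_a\max_{e\in P_a}\Ent(A_e)\ge\sum_a\frac{\Ent(A_{P_a})}{p_a}.\label{eq:P}
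\end{gather}
\end{lemma}
\begin{IEEEproof}
A tripod is a tree, so its messages are independent. Deleting $e$ and $e'$ separates its three ends, so the contents of the remaining edges are jointly independent of $\Xi$. This gives \eqref{eq:pair}.

By \eqref{eq:pair}, any three edges on distinct legs have total entropy at least $3\ell_j/2$. The other $2(m-1)$ edges can be paired across the two long legs, and so they have total entropy at least $(m-1)\ell_j$. Thus $\Ent(A_{T_j})\ge\eta\ell_j$.

Given $\Xi$, the tripods are independent. Hence $\Ent(A_F\mid\Xi)=\sum_j(\Ent(A_{T_j})-\ell_j)\ge(\eta-1)\sum_j\ell_j$ and $\MI(\Xi;A_F)\le\sum_j\ell_j$. Also, $A_P$ and $A_F$ are independent given $\Xi$. This proves \eqref{eq:F}.

The last independence also gives $\Ent(A_P\mid A_F)\ge\Ent(A_P\mid\Xi)$. The tuples $A_{P_a}$ are independent given $\Xi$, and each single message $A_e$, $e\in P$, is independent of $\Xi$. This proves \eqref{eq:P}.
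\end{IEEEproof}

For $h\in\mathcal H$, write $z(h)=h(\Nn)-h(F)$. Lemma~\ref{lem:leak} implies
\begin{equation}\label{eq:z}
z(h)\ge h(P)-\frac{h(F)}{\eta},\qquad z(h)\ge\sum_a\frac{h(P_a)}{p_a}.
\end{equation}
Call $h$ \emph{tight} if $h(P_a)\ge p_aw_a$ for all $a$, $z(h)\le\omega$, and $h(F)\le\eta\lambda$.

\begin{lemma}\label{lem:low}
We have $\Delta_f(\C)\ge\Delta^*$. If equality holds, then $\mathcal H$ contains a tight function.
\end{lemma}
\begin{IEEEproof}
Let $f<\infty$, and apply Lemma~\ref{lem:rec} to a protocol of cost $\Delta$. Put $z_t=z(h_t)$ and $L=h_{f-1}(F)/\eta$, so that $h_t(F)\le\eta L$ for all $t$. Since $P$ is a tree, $h_t(S)=x_t(S)$ for $S\subseteq P$. By \eqref{eq:z} and by \eqref{eq:rec} with $S=P$,
\[
z_t\ge x_t(P)-L\ge\alpha+z_{t-1}-L,\qquad1\le t\le f-1.
\]
In particular, $z_1+L\ge\alpha$ and $z_{f-1}\ge z_1+m(\alpha-L)$. Taking $S=P_a$ and $t=0$ in \eqref{eq:rec} gives $h_1(P_a)\ge1=p_aw_a$, and so $z_1\ge\omega$ by \eqref{eq:z}. Finally, $S=\Nn$ gives
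\[
\Delta\ge k+\eta L+z_{f-1}\ge k+m\alpha+\frac{z_1+L}{2}+\frac{z_1}{2}\ge k+\eta\alpha+\frac\omega2=\Delta^*.
\]
If $\Delta\to\Delta^*$ along a sequence of protocols, then $z_1\to\omega$ and $L\to\alpha-\omega=\lambda$. The functions $h_1$ are bounded, and any limit point of them is tight.

Now let $f=\infty$. We may assume that $\Delta_\infty(\C)$ is finite. For each finite number $f'$ of files, take a protocol of cost $\Delta\le\Delta_\infty(\C)+1/f'$. Choose $t<f'$ with $x_{t+1}(\Nn)-x_t(\Nn)\le\Delta/f'$. Let $h$ be a limit point of the resulting functions $h_t$ as $f'\to\infty$. By \eqref{eq:rec},
\[
\Delta_\infty(\C)\ge k+h(F)+z(h),\qquad h(P_a)\ge1+h(\Nn)-h(P_a^c).
\]
By \eqref{eq:indep}, $h(\Nn)-h(P_a^c)\ge\max_{e\in P_a}h(e)\ge h(P_a)/p_a$. Hence $h(P_a)\ge p_a/(p_a-1)=p_aw_a$, and $z(h)\ge\omega$ by \eqref{eq:z}. Taking $S=P$ in \eqref{eq:rec} gives $h(P)\ge\alpha+z(h)$, so $h(F)\ge\eta\alpha=\eta\lambda$ by \eqref{eq:z}. Thus $\Delta_\infty(\C)\ge\Delta^*$, and in the case of equality $h$ is tight.
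\end{IEEEproof}

\begin{lemma}\label{lem:rigid}
If $\mathcal H$ contains a tight function, then $\Sigma$ has an approximate solution over $\GF(q)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rigid}.
\end{IEEEproof}

Section~\ref{sec:ach} and Lemmas~\ref{lem:low} and~\ref{lem:rigid} together prove Theorem~\ref{thm:univ}.

\subsection{Undecidability}
Let $X$ be a finite set with a distinguished element $1$. Let $\mathcal R$ be a set of triples $(x,y,z)\in X^3$, read as relations $xy=z$, that includes $(x,1,x)$ and $(1,x,x)$ for all $x$. We define a subspace system $\Sigma(X,\mathcal R)$ as follows, where $1\le i<j\le3$. The symbols $E_1,E_2,E_3$ and $x_{ij}$, $x\in X$, have weight $1$. The symbols $E_{ij}$ and $L_{xyz}$, $(x,y,z)\in\mathcal R$, have weight $2$. The symbol $E$ has weight $3$. The equations are
\[
E=E_1\oplus E_2\oplus E_3,\qquad
E_{ij}=E_i\oplus E_j=x_{ij}\oplus E_i=x_{ij}\oplus E_j,\qquad
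L_{xyz}=y_{12}\oplus x_{23}=y_{12}\oplus z_{13},
\]
where a chain of equalities stands for several equations with the same left side.

\begin{lemma}\label{lem:frame}
Up to isomorphism and changes of $o(M)$ dimensions, the approximate solutions of $\Sigma(X,\mathcal R)$ are exactly the following. The $E_i$ are the three blocks of $(\GF(q)^M)^3$, and $x_{ij}$ consists of the vectors with $\bm v$ in block $i$, $-\bm T_x\bm v$ in block $j$, and zero in the other block. Here the $\bm T_x$ are invertible matrices such that $\bm T_1$ is the identity and $\rank(\bm T_x\bm T_y-\bm T_z)=o(M)$ for all $(x,y,z)\in\mathcal R$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:frame}.
\end{IEEEproof}

\begin{theorem}\label{thm:undec}
Fix a prime $q$ and $3\le f\le\infty$. No algorithm decides, given a generator matrix of a code $\C$ over $\GF(q)$ and a rational number $R$, whether $\cp_f(\C)\ge R$. The same holds for $\cp_f(\C)=R$. Both statements remain true for cut codes.
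\end{theorem}
\begin{IEEEproof}
By Kharlampovich's theorem \cite{Kha}, there is a finitely presented solvable group $G$ with undecidable word problem. Given a word $g$, consider the element $u=gcg^{-1}c^{-1}$ of the free product $G*\langle c\rangle$, where $c$ has infinite order. By adding generators for inverses and for prefixes of words, we compute a presentation $(X,\mathcal R)$ of $G*\langle c\rangle$ of the above form with $u\in X$. Let $\Sigma_g$ be $\Sigma(X,\mathcal R)$ with the additional equation $E_{12}=u_{12}\oplus1_{12}$. In the notation of Lemma~\ref{lem:frame}, this equation says that
\begin{equation}\label{eq:full}
\rank(\bm T_u-\bm T_1)\approx M.
\end{equation}
By Theorem~\ref{thm:univ} with $R=k/\Delta^*$, it suffices to show that $\Sigma_g$ has an approximate solution if and only if $g\ne1$ in $G$.

Sequences of invertible matrices form a group when we identify sequences whose difference has rank $o(M)$. By Lemma~\ref{lem:frame}, an approximate solution gives a homomorphism $x\mapsto\bm T_x$ from $G*\langle c\rangle$ to this group. If $g=1$, then $u=1$, which contradicts \eqref{eq:full}.

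Suppose that $g\ne1$. Map $G*\langle c\rangle$ to the restricted wreath product $\mathbb Z\wr G$ by sending $c$ to a generator of the copy of $\mathbb Z$ at the identity. The image of $u$ is a nonzero element of $\bigoplus_G\mathbb Z$, so it has infinite order. The group $\mathbb Z\wr G$ is solvable and hence amenable. It therefore has finite subsets $\Phi$, of sizes $M\to\infty$, with $|x\Phi\setminus\Phi|=o(M)$ for every $x$.

For $x\in X$, extend left multiplication by $x$ from $\Phi\cap x^{-1}\Phi$ to a permutation of $\Phi$, and let $\bm T_x$ be its matrix. Each relation then holds up to rank $o(M)$. For every fixed $i\ge1$, the $i$-th power of the permutation of $u$ has $o(M)$ fixed points. So this permutation has $o(M)$ cycles. Over any field, $\rank(\bm T_u-\bm T_1)$ equals $M$ minus the number of cycles. Hence \eqref{eq:full} holds.
\end{IEEEproof}

\begin{corollary}\label{cor:fano}
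For every $3\le f\le\infty$ there is a multigraph whose binary cut code has strictly larger capacity $\cp_f$ than its cut code over $\GF(q)$, for every odd prime $q$. These codes have the same information sets.
\end{corollary}
\begin{IEEEproof}
Start from $\Sigma(X,\mathcal R)$ with $X=\{1\}$. Add a symbol $O$ of weight $1$. For $\{i,j,l\}=\{1,2,3\}$ with $i<j$, add a symbol $L_l$ of weight $2$ and the equations $L_l=1_{ij}\oplus E_l=O\oplus E_l$. The Fano plane is an exact solution over $\GF(2)$, with $O$ spanned by $(1,1,1)$.

By Lemma~\ref{lem:frame}, in any approximate solution a subspace of $O$ of dimension $M-o(M)$ lies in
\[
\{(\bm v_1,\bm v_2,\bm v_3):\bm v_i+\bm v_j=\bm 0\text{ for all }i<j\}.
\]
For odd $q$ this space is zero, so there is no approximate solution. Now apply Theorem~\ref{thm:univ}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

For noncolluding nodes, the MDS-PIR capacity bounds the PIR capacity of every linear code, and the generalized Hamming weights decide exactly when the two are equal. For two files, the capacity of every code is the value of an explicit linear program. For three or more files, the capacity cannot be given by any linear program computable from the generator matrix, or by any other expression that can be effectively compared with rational numbers. Our results do not decide whether the capacity can be approximated to a prescribed accuracy by an algorithm, and they do not address colluding nodes.

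\appendices

\section{Proof of Lemma~\ref{lem:lin}}\label{app:lin}
Replacing $Y_2$ by $-Y_2$ if necessary, we may take the minus sign. Let $Y_i^y$ be $Y_i$ conditioned on $A_i=y$. We have $\Ent(Y_i\mid A_i)=N-\Ent(A_i)$ and $\Ent(Y_1-Y_2\mid A_1,A_2)=N-\MI(Y_1-Y_2;A_1,A_2)$. Averaging over independent values $y$ of $A_1$ and $y'$ of $A_2$ therefore gives
\[
\mathbb E\,d[Y_1^y;Y_2^{y'}]=\delta/2.
\]
Choose $y_0'$ with $\mathbb E_y\,d[Y_1^y;Y_2^{y_0'}]\le\delta/2$. Some single $y$ also satisfies this bound, so Theorem~\ref{thm:pfr} gives a subspace $V$ with $d[Y_2^{y_0'};\mathsf U_V]\le c_q\delta/2$. Two applications of the triangle inequality give
\[
\mathbb E_y\,d[Y_1^y;\mathsf U_V]\le(c_q+1)\delta/2,\qquad
\mathbb E_{y'}\,d[Y_2^{y'};\mathsf U_V]\le(c_q+2)\delta/2.
\]
Let $U$ be the annihilator of $V$. For any $Y$ independent of $\mathsf U_V$, we have $\Ent(Y-\mathsf U_V)=\Ent(UY)+\dim V$. Since $\Ent(UY_i)=N-\dim V$, it follows that
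\[
2\,\mathbb E_y\,d[Y_i^y;\mathsf U_V]=2\Ent(UY_i\mid A_i)+\Ent(A_i)-\Ent(UY_i)=\Ent(UY_i\mid A_i)+\Ent(A_i\mid UY_i).
\]
This proves the lemma.

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}
Let $h$ be tight, and take a sequence of local systems with $\Ent(A_S)\approx Mh(S)$ for all $S$. For random variables, write $A\approx A'$ if $\Ent(A\mid A')+\Ent(A'\mid A)=o(M)$. This relation is transitive. For uniform $Y$, we have $UY\approx U'Y$ if and only if $U\approx U'$. As before, parallel messages are merged, and $Y_e$ denotes the content of edge $e$.

\emph{Step 1. Entropies of the messages.}
By tightness, the left side of \eqref{eq:P} is at most $\omega M+o(M)$ and its right side is at least $\omega M-o(M)$. So every step of \eqref{eq:P} is an approximate equality, and
\begin{equation}\label{eq:Peq}
\Ent(A_e)\approx\Ent(A_{P_a}\mid\Xi)\approx w_aM\quad(e\in P_a),\qquad\MI(A_P;A_F)\approx\lambda M.
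\end{equation}
Since $h(F)\le\eta\lambda$, every step of \eqref{eq:F} is now an approximate equality too. As $\eta>1$, this gives $\sum_j\ell_j\approx\lambda M$ and $\Ent(A_{T_j})\approx\eta\ell_j$ for each $j$. By the proof of Lemma~\ref{lem:leak}, any three edges on distinct legs of $T_j$ then have total entropy $3\ell_j/2+o(M)$. Together with \eqref{eq:pair}, this yields
\begin{equation}\label{eq:Feq}
\Ent(A_e)\approx\ell_j/2\qquad(e\in T_j).
\end{equation}

\emph{Step 2. The messages are nearly linear.}
Let $e_0=os_a$ and $e=t_cs_a$ be edges of $P_a$. Their contents are independent, and $Y_{e_0}-Y_e$ is the potential at $t_c$. By \eqref{eq:Peq},
\[
\MI(Y_{e_0}-Y_e;A_{e_0},A_e)=\MI(\Xi;A_{e_0},A_e)\ge\Ent(A_{e_0})+\Ent(A_e)-\Ent(A_{P_a}\mid\Xi)\approx w_aM.
\]
So Lemma~\ref{lem:lin} applies with $\delta=o(M)$. The spaces obtained for different $e$ are approximately equal, since each of them describes $A_{e_0}$. Hence there is a single space $W_a$ with $A_e\approx W_aY_e$ for all $e\in P_a$, and $\dim W_a\approx w_aM$.

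Now let $e_0$ be the short leg of $T_j$, let $e$ lie on the leg to $t_c$, and let $e'$ lie on the other long leg. Let $J$ be the set of the remaining $2m-2$ edges. Then
\[
\ell_j\le\Ent(A_{e'})+\MI(\Xi;A_{e_0},A_e,Y_J)=\Ent(A_{e'})+\MI(Y_{e_0}+Y_e;A_{e_0},A_e).
\]
To see the equality, note that $Y_{e_0}$, $Y_e$, $Y_J$, and the port potentials other than that at $t_c$ are jointly independent and uniform. The potential at $t_c$ is $Y_{e_0}+Y_e$ plus a function of $Y_J$.

By \eqref{eq:Feq}, Lemma~\ref{lem:lin} again applies with $\delta=o(M)$. As before, there is a single space $U_j$ with $A_e\approx U_jY_e$ for all $e\in T_j$, and $\dim U_j\approx\ell_j/2$.

\emph{Step 3. The spaces solve $\Sigma$.}
Replace each message by its linear version. This changes every joint entropy by $o(M)$. The messages of $P$ and of $F$ now span two spaces of linear forms in the potentials, and $\MI(A_P;A_F)$ is the dimension of their intersection. A form in the intersection involves only port potentials. Its coefficient at $t_c$ lies both in $W_{a(c)}$ and in $\sum_{j\ni c}U_j$. By \eqref{eq:Peq},
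\[
\sum_c\dim\Bigl(W_{a(c)}\cap\sum_{j\ni c}U_j\Bigr)\ge\lambda M-o(M).
\]
On the other hand,
\[
\sum_c\dim W_{a(c)}\approx\lambda M,\qquad\sum_c\sum_{j\ni c}\dim U_j=2\sum_j\dim U_j\approx\sum_j\ell_j\approx\lambda M.
\]
Comparing these sums term by term shows that $W_{a(c)}\approx\sum_{j\ni c}U_j$ for every port $c$.

Consider an equation $a=a_1\oplus\dots\oplus a_u$ with links $j_1,\dots,j_u$. Its port of $a_i$ lies only in the link $j_i$, so $U_{j_i}\approx W_{a_i}$. Its port of $a$ then gives $W_a\approx\sum_iW_{a_i}$. Since $\dim W_a\approx\gamma_aM/K$, the spaces $W_a$ of one copy of $\Sigma$ form an approximate solution with scale $M/K$.

\section{Proof of Lemma~\ref{lem:frame}}\label{app:frame}
We identify the symbols with their subspaces. Take an approximate solution. By the first equation, after changes of $o(M)$ dimensions we may assume that $E_1,E_2,E_3$ are independent and have dimension exactly $M$.

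The space $x_{ij}\cap(E_i+E_j)$ has dimension $M-o(M)$, and it meets each of $E_i$ and $E_j$ in dimension $o(M)$. It therefore contains the graph of an injective linear map from a subspace of $E_i$ of dimension $M-o(M)$ into $E_j$. Extend this map to an isomorphism $-\bm T_x^{ij}\colon E_i\to E_j$, and replace $x_{ij}$ by its graph. Choose bases so that $\bm T_1^{12}$ and $\bm T_1^{23}$ are identity matrices.

The intersection of $y_{12}+x_{23}$ with $E_1+E_3$ is the graph of $-\bm T_x^{23}\bm T_y^{12}$. For $(x,y,z)\in\mathcal R$, the equations for $L_{xyz}$ place a subspace of $z_{13}$ of codimension $o(M)$ in this intersection. Hence
\[
\rank(\bm T_x^{23}\bm T_y^{12}-\bm T_z^{13})=o(M).
\]
The triples $(x,1,x)$ and $(1,x,x)$ show that $\bm T_x^{12}$, $\bm T_x^{23}$, and $\bm T_x^{13}$ agree up to rank $o(M)$. So we may replace all three by $\bm T_x=\bm T_x^{12}$, which gives the stated form.

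Conversely, given such matrices $\bm T_x$, put $E=E_1+E_2+E_3$, $E_{ij}=E_i+E_j$, and $L_{xyz}=y_{12}+x_{23}$. All dimensions are correct, and all equations hold exactly except $L_{xyz}=y_{12}\oplus z_{13}$. In that equation both sides have dimension $2M$, and a subspace of $z_{13}$ of codimension $o(M)$ lies in $L_{xyz}$. So it holds approximately.

\end{document}
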